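\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bp}{\mathbf p}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\title[Martin compactification of products]{The Martin compactification of a product of negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Martin compactification of a Riemannian product is determined when the factors are Euclidean spaces or universal covers of closed negatively curved manifolds, for all eigenvalues up to and including the bottom of the spectrum. For arbitrary Gromov hyperbolic factors of bounded geometry, the limit of the Martin kernel is found along every regular sequence. An example shows that in variable curvature the compactification can change with the eigenvalue.
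\end{abstract}
\maketitle

\section{Introduction}

We begin with the objects under study. Let $Y$ be a complete non-compact Riemannian manifold with base point $o$. Denote by $p_t(x,y)$ the kernel of $e^{t\Delta}$ and by $\lambda_0$ the bottom of the spectrum of $-\Delta$.

\begin{defi}
A function $h$ is $s$-harmonic if $\Delta h+sh=0$. A positive $s$-harmonic function is minimal if it dominates no positive $s$-harmonic function other than its own multiples.
\end{defi}

\begin{defi}
For $s\le\lambda_0$, the Green function and, when it is finite, the Martin kernel are
\[
G_s(x,y)=\int_0^\infty e^{st}p_t(x,y)\,dt,\qquad K_s(x,y)=G_s(x,y)/G_s(o,y).
\]
A sequence $y_n\to\infty$ converges in the Martin compactification if the functions $K_s(\cdot,y_n)$ converge pointwise. Their limits form the Martin boundary.
\end{defi}

For simply connected manifolds of pinched negative curvature, the Martin boundary is the sphere at infinity, by Anderson and Schoen~\cite{AS} for $s=0$ and by Ancona~\cite{An1} for $s<\lambda_0$. Ancona~\cite{An2} extended this to Gromov hyperbolic manifolds. For universal covers of closed negatively curved manifolds, Ledrappier and Lim~\cite{LL} reached $s=\lambda_0$. Much less is known about products of such spaces.

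\begin{enumerate}
\item The \emph{minimal} functions of a product are the products of minimal functions of the factors. This goes back to Molchanov~\cite{Mo} for Markov chains, see also Picardello and Woess~\cite{PW1}, and is due to Freire~\cite{Fr} and Taylor~\cite{Ta} for manifolds. It does not say which sequences converge, nor what the other boundary points are.
\item The \emph{full} compactification was found by Giulini and Woess~\cite{GW} for two real hyperbolic spaces, by Picardello and Woess~\cite{PW2} for two homogeneous trees, by Guivarc'h, Ji and Taylor~\cite{GJT} for symmetric spaces, and by Mazzeo and Vasy~\cite{MV} for two conformally compact asymptotically hyperbolic manifolds. These proofs rely on symmetry or on asymptotic expansions at infinity.
\end{enumerate}

Cao, Fan and Ledrappier~\cite{CFL} point out that the Martin compactification of a product is not known in general. To our knowledge it has remained unknown even for the universal cover of a product of two closed surfaces of variable negative curvature. We solve the problem here for any number of closed negatively curved factors. Our main convergence theorem needs no group action and no curvature sign: it holds for all Gromov hyperbolic factors of bounded geometry.

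The proof combines logarithmic asymptotics of the Green function with a ratio limit theorem. This plan was used for random walks by Ignatiouk-Robert~\cite{IR1}, and the passage from a subexponential lower bound to a ratio limit goes back to Neveu~\cite{Ne}. For random walks that passage uses a binomial component. We replace it by a semiconvexity property of $t\mapsto\log p_t$, which is a quantitative form of an argument of Kor\'anyi and Taylor~\cite{KT}. The direction of the limit is then identified by a time-dependent version of the induction on scales used for Ancona's inequalities in \cite{An1,GL,Go}.

\section{Main results}\label{main}

Let $X=X_1\times\dots\times X_k$ with $k\ge2$. The factor $X_i$ has base point $o^i$, heat kernel $p^i_t$ and bottom of the spectrum $\lambda_i$. We write $\bp_t=\prod p^i_t$, $\bG_\lambda$ and $\bK_\lambda$ for the kernels of $X$, and we put $\lambda_*=\sum\lambda_i$ and $|y|=d(o,y)$. Our hypotheses are the following.

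\begin{enumerate}
\item[(H0)] {\em Each factor is either a Euclidean space or a complete, connected, non-compact, Gromov hyperbolic manifold of dimension at least $2$, with bounded sectional curvature and positive injectivity radius.}
\item[(H1)] {\em $\lambda\le\lambda_*$ and $\bG_\lambda$ is finite off the diagonal.}
\end{enumerate}

We write $\ol X_i=X_i\cup\partial X_i$ for the radial or the Gromov compactification. A factor is called \emph{cocompact} if it is the universal cover of a closed manifold of negative sectional curvature. Finiteness in (H1) is automatic if $\lambda<\lambda_*$ and, by (L1) below, if some factor is cocompact.

For $s\le\lambda_i$ and $y\in X_i$ set
\[
\ell_i(s,y)=\log\int_1^\infty e^{st}p^i_t(o^i,y)\,dt ,
\]
which is finite when $s<\lambda_i$. The ways of sharing $\lambda$ between the factors form the compact simplex
\[
S_\lambda=\Bigl\{s\in\R^k:\ s_i\le\lambda_i\text{ for all }i,\ \ \sum s_i=\lambda\Bigr\}.
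\]
For $y=(y^1,\dots,y^k)\in X$, let $s(y)$ be the point of $S_\lambda$ that minimizes $\sum_i\ell_i(s_i,y^i)$. It exists and is unique. Indeed $S_{\lambda_*}$ is a single point, and for $\lambda<\lambda_*$ the sum is lower semicontinuous, and strictly convex where it is finite. We first find the exponential order of the Green function.

\begin{prop}\label{rate}
Assume (H0) and $\lambda<\lambda_*$. Then, as $|y|\to\infty$,
\[
\log\bG_\lambda(o,y)=\min_{s\in S_\lambda}\sum_{i}\ell_i(s_i,y^i)+o(|y|).
\]
\end{prop}

To describe the boundary we need some known results on a single non-Euclidean factor $Y$. The first is Ancona's theorem \cite{An1,An2}, see also \cite{KL}.

\begin{enumerate}
\item[(A)] {\em Let $s<\lambda_0$. The kernel $K_s(x,\cdot)$ extends continuously to $\partial Y$, and distinct points of $\partial Y$ give distinct functions. Moreover $G_s(x,z)\le C_sG_s(x,y)G_s(y,z)$ when $y$ lies on a geodesic $[x,z]$ at distance at least $1$ from its ends.}
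\end{enumerate}

For cocompact $Y$, the following is found in \cite[Theorems 1.1, 1.3--1.5, 1.7 and Sections 2--3]{LL}. We write $\tilde G_s=\min(1,G_s)$.

\begin{enumerate}
\item[(L1)] {\em $t^{3/2}e^{\lambda_0t}p_t(x,y)\to\Phi(x,y)\in(0,\infty)$ as $t\to\infty$.}
\item[(L2)] {\em The first assertion of (A) holds for $s=\lambda_0$. The function $G_{\lambda_0}(x,y)$ tends to $0$ as $d(x,y)\to\infty$, and the integrals of $G_{\lambda_0}(x,\cdot)^2$ over the spheres $S(x,R)$, $R\ge1$, are bounded. If $y$ is within distance $D$ of $[x,z]$, then $\tilde G_s(x,z)\asymp\tilde G_s(x,y)\tilde G_s(y,z)$ uniformly in $s\in[0,\lambda_0]$, with constants depending on $D$.}
\item[(L3)] {\em There is an equivariant family of finite measures $\mu_x$ on $\partial Y$ such that $d\mu_x=K_{\lambda_0}(x,\cdot)^2d\mu_o$ and $\Phi(x,y)=\int K_{\lambda_0}(x,\eta)K_{\lambda_0}(y,\eta)\,d\mu_o(\eta)$.}
\end{enumerate}

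The sphere bound in (L2) is due to Hamenst\"adt. The last assertion of (L2) is stated in \cite{LL} for $y\in[x,z]$ far from the ends, and Harnack's inequality gives the form above.

On each factor we now define
\[
H_s(x,\xi)=\begin{cases}
K_s(x,\xi)&\text{if $Y$ is hyperbolic, $s<\lambda_0$, $\xi\in\partial Y$,}\\
K_{\lambda_0}(x,\xi)&\text{if $Y$ is cocompact, $s=\lambda_0$, $\xi\in\partial Y$,}\\
\Phi(x,\xi)/\Phi(o,\xi)&\text{if $Y$ is cocompact, $s=\lambda_0$, $\xi\in Y$,}\\
\exp(\sqrt{-s}\;x\cdot\xi)&\text{if $Y$ is Euclidean, $o=0$, $s<0$, $\xi\in\partial Y$,}\\
1&\text{if $Y$ is Euclidean, $s=0$, $\xi\in\ol Y$.}
\end{cases}
\]
The next lemma shows that the second and third lines fit together. For hyperbolic groups the analogous statement is due to Woess~\cite{Wo}.

\begin{lemma}\label{phi}
If $Y$ is cocompact and $y\to\xi\in\partial Y$, then $\Phi(x,y)/\Phi(o,y)\to K_{\lambda_0}(x,\xi)$.
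\end{lemma}

\begin{proof}
We drop the index $\lambda_0$. By (L3) it suffices to show that the probability measures $K(y,\cdot)\mu_o/\Phi(o,y)$ concentrate at $\xi$. By (L2), $K(y,\eta)/K(m,\eta)\asymp\tilde G(y,m)$ when $m$ is within bounded distance of the ray $[y,\eta)$. Taking $m=o$ gives $K(y,\eta)\le C_U\tilde G(o,y)$ for $\eta$ outside a neighborhood $U$ of $\xi$ and $y$ close to $\xi$. It remains to prove that $\Phi(o,y)/\tilde G(o,y)\to\infty$.

For $m\in[o,y]$, let $A_m$ be the set of $\eta\in\partial Y$ such that $[m,\eta)$ makes an angle in $(\pi/3,2\pi/3)$ with $[o,y]$. For these $\eta$, both $[o,\eta)$ and $[y,\eta)$ pass within bounded distance of $m$. Hence, on $A_m$,
\[
K(y,\cdot)\,d\mu_o=\frac{K(y,\cdot)}{K(m,\cdot)^2}\,d\mu_m\asymp\tilde G(y,m)\tilde G(o,m)\,d\mu_m\asymp\tilde G(o,y)\,d\mu_m .
\]
The deck group acts minimally on $\partial Y$, so $\mu_m$ has full support. The mass $\mu_m(A_m)$ is thus a positive, lower semicontinuous, invariant function of the unit tangent vector at $m$, and it is bounded below by cocompactness. Finally $A_m$ and $A_{m'}$ are disjoint when $d(m,m')$ exceeds a constant. Summing over well spaced points $m$ gives $\Phi(o,y)\ge c\,d(o,y)\tilde G(o,y)$.
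\end{proof}

Put
\[
\Omega_\lambda=\Bigl\{(\xi,s)\in\prod\ol X_i\times S_\lambda:\ \xi\notin X,\ \text{ and }\ \xi^i\in\partial X_i\text{ whenever }s_i<\lambda_i\Bigr\}.
\]

\begin{theorem}\label{th1}
Assume (H0) and (H1).
\begin{itemize}
\item[(i)] The set of limit points of $(y,s(y))$ as $|y|\to\infty$ is $\Omega_\lambda$.
\item[(ii)] Let $(y_n,s(y_n))\to(\xi,s)\in\Omega_\lambda$. Suppose that for each $i$, either $s_i<\lambda_i$ or $X_i$ is Euclidean or cocompact. Then
\begin{equation}\label{limit}
\lim_{n\to\infty}\bK_\lambda(x,y_n)=\prod_{i=1}^kH^i_{s_i}(x^i,\xi^i),\qquad x\in X.
\end{equation}
\item[(iii)] If the condition in (ii) holds only for $i$ in a subset $I$, then every limit point of $\bK_\lambda(\cdot,y_n)$ equals $\prod_{i\in I}H^i_{s_i}(x^i,\xi^i)$ times an average of products over $i\notin I$ of positive $\lambda_i$-harmonic functions of $x^i$.
\end{itemize}
\end{theorem}

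In particular \eqref{limit} holds, under (H0) alone, along every \emph{regular} sequence, by which we mean one with $s_i<\lambda_i$ for all $i$. We do not identify the last factor in (iii). When $y^i_n$ is constant, this would involve the limit of $p^i_t(x,y)/p^i_t(o,y)$ as $t\to\infty$, which is the subject of Davies' conjecture (see \cite{LL}). For closed manifolds the answer is complete.

\begin{theorem}\label{th2}
Assume (H1), and let every factor be Euclidean or cocompact. Then the right side of \eqref{limit} defines a continuous map from the compact space $\Omega_\lambda$ onto the Martin boundary of $X$. A sequence $y_n\to\infty$ converges in the Martin compactification if and only if all limit points of $(y_n,s(y_n))$ have the same image.

Two points $(\xi,s)$ and $(\zeta,s')$ have the same image if and only if $s=s'$ and, for each $i$, one of the following holds:
\begin{itemize}
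\item[--] $\xi^i=\zeta^i$;
\item[--] $X_i$ is Euclidean and $s_i=0$;
\item[--] $X_i$ is cocompact, $\xi^i,\zeta^i\in X_i$, and $\Phi(\cdot,\xi^i)$ is proportional to $\Phi(\cdot,\zeta^i)$.
\end{itemize}
\end{theorem}

The points with $\xi^i\in\partial X_i$ for all cocompact factors give the minimal functions of Freire and Taylor. By (L3), all other points are non-minimal. We do not know whether the third case can occur with $\xi^i\ne\zeta^i$. The same question on the side faces appears in \cite{MV}, and it does not affect the list of Martin kernels.

For real hyperbolic factors one has $\ell_i(s,y)=-(\sqrt{\lambda_i}+\sqrt{\lambda_i-s})\,d(o^i,y)+o(d(o^i,y))$. Hence $\lambda_i-s_i(y)=(\lambda_*-\lambda)\,d(o^i,y^i)^2/|y|^2+o(1)$, and we recover the description in \cite{GW}. Section~\ref{example} shows that in variable curvature distances no longer determine $s(y)$. Proposition~\ref{rate} is proved in Section~\ref{srate}, a ratio limit theorem for one factor in Section~\ref{sratio}, and the two theorems in Section~\ref{sproof}.

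\section{Example}\label{example}

Let $Y$ be the plane with a metric $dr^2+f(r)^2d\theta^2$. We choose $\varphi=f'/f\ge1$ equal to $\coth r$ near $0$ and to $2+\sin\log\log r$ for large $r$, in such a way that the curvature $-\varphi'-\varphi^2$ stays between two negative constants. Since $\Delta r=\varphi\ge1$, we have $\lambda_0\ge1/4$.

Fix $s<1/4$ and put $q=\varphi/2+\sqrt{\varphi^2/4-s}$. For $v=\exp(-\int^rQ)$ we have $(\Delta+s)v=(Q^2-\varphi Q+s-Q')v$. As $q'\to0$, for small $\eps$ and large $r$ the choice $Q=q-\eps$ gives a supersolution. The choice $Q=q+\eps$ gives a subsolution, which is negligible with respect to that supersolution. By the maximum principle, the minimal Green function $G_s(o,\cdot)$ lies between multiples of these two functions. Since $\varphi$ varies slowly,
\[
\ell(s,y)=-r\Bigl(\varphi(r)/2+\sqrt{\varphi(r)^2/4-s}+o(1)\Bigr),\qquad r=d(o,y)\to\infty .
\]

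Now let $X=Y\times\R$ and $\lambda<1/4$. Consider points $y_n=((r_n,0),z_n)$ with $r_n\to\infty$, $\varphi(r_n)\to b\in[1,3]$ and $z_n/r_n\to\rho>0$. After division by $r_n$, the convex function minimized by $s(y_n)$ tends to $-b/2-\sqrt{b^2/4-s_1}-\rho\sqrt{s_1-\lambda}$ for $\lambda<s_1<1/4$. Therefore, if $\rho$ is small,
\begin{equation}\label{ex}
\lim_{n\to\infty}s_1(y_n)=\lambda+\frac{\rho^2(b^2-4\lambda)}{4(1+\rho^2)}\in(\lambda,1/4).
\end{equation}
Such a sequence is regular. By Theorem~\ref{th1} it converges, and its limit determines and is determined by the number \eqref{ex}.

Along a geodesic ray $z=\rho r$ every $b\in[1,3]$ occurs, so the ray does not converge. On the other hand, take $b\ne b'$ and choose small $\rho\ne\rho'$ such that $(b,\rho)$ and $(b',\rho')$ give the same value in \eqref{ex}. A sequence alternating between these two types converges in the Martin compactification, but not in the visual one. The equality of the two values is an affine equation in $\lambda$ with non-zero slope. So if $\lambda'\neq\lambda$ is given and $\rho,\rho'$ are small enough, the same sequence diverges for $\lambda'$. We have obtained the following.

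\begin{prop}
Among the Martin compactifications of $Y\times\R$ for $\lambda<1/4$ and its visual compactification, none maps continuously to another by an extension of the identity.
\end{prop}

For reflected random walks, a dependence on the eigenvalue was found in \cite{IR2}.

\section{Proof of Proposition~\ref{rate}}\label{srate}

\subsection{Heat kernel estimates}
Let $Y$ be one factor and write $d=d(x,y)$. The Li--Yau inequality \cite{LY} provides $\kappa$ and $C$ such that every positive solution $u$ of the heat equation on $Y\times(0,\infty)$ satisfies
\begin{equation}\label{LY}
\partial_tu\ge-\kappa u,\qquad u(x,t)\le u(y,t+r)\,e^{C(r+d^2/r)}\qquad(t\ge1/2,\ r>0).
\end{equation}
We also use the following standard consequences of bounded geometry (see \cite{Gr}):
\begin{gather}
p_t(x,y)\le C\min(1,t)^{-\dim Y/2}e^{-d^2/5t}\qquad(t>0),\label{gauss}\\
e^{-C(t+d^2/t)}\le p_t(x,y)\le Ce^{-\lambda_0t}\quad(t\ge1),\qquad\lim_{t\to\infty}\tfrac1t\log p_t(o,o)=-\lambda_0.\label{two}
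\end{gather}

\begin{lemma}\label{convex}
For each $D$ there is $C_D$ such that, for $t\ge8$ and $d(x,y)\le Dt$,
\begin{equation}\label{sc}
|\partial_t\log p_t(x,y)|\le C_D,\qquad\partial_t^2\log p_t(x,y)\ge-C_D/t.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(\cdot,t)=p_t(\cdot,y)$. By induction, $u_j=(\partial_t+\kappa)^ju$ is a non-negative solution on $Y\times(j,\infty)$: apply \eqref{LY} to $u_j+\eps$ and let $\eps\to0$. So $g(t)=e^{\kappa t}u(x,t)$ satisfies $g^{(j)}\ge0$ on $[j,\infty)$ for all $j$.

Fix $t\ge8$ and let $q=\lfloor t/2\rfloor$. By Taylor's formula at $t/2$, the function $g$ is, on $[t/2,\infty)$, a positive mixture of the functions $\psi(\tau)=(\tau-t/2)^j$ with $j<q$ and $\psi(\tau)=(\tau-v)_+^{q-1}$ with $v\ge t/2$. At $\tau=t$, each of them that does not vanish satisfies
\[
\psi''\ge\Bigl(1-\frac1{q-1}\Bigr)\frac{\psi'^2}{\psi}-\frac2t\,\psi .
\]
By the Cauchy--Schwarz inequality, so does $g$. Since $q-1\ge t/4$, the increasing function $\phi=\log g$ satisfies
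\begin{equation}\label{ric}
\phi''(t)\ge-4\bigl(1+\phi'(t)^2\bigr)/t,\qquad t\ge8.
\end{equation}
Suppose that $A=\phi'(t)\ge2$. As long as $\phi'\ge1$, \eqref{ric} gives $(1/\phi')'\le8/t$ to the right of $t$. Hence $1/\phi'(t+v)\le1/A+8v/t$ for $0\le v\le t/16$, and
\[
\phi(17t/16)-\phi(t)\ge(t/8)\log(1+A/2).
\]
By \eqref{two} the left side is at most $C_Dt$. This bounds $A$, and \eqref{ric} then gives the second inequality.
\end{proof}

Together with \eqref{LY}, the lemma shows that for fixed $x$ and large $t$,
\begin{equation}\label{harn}
p_t(x,y)\asymp p_t(o,y)\quad\text{when }d(o,y)\le Dt,
\end{equation}
with constants depending on $x$ and $D$. From \eqref{LY}--\eqref{two} we also get, for $s<\lambda_0$ and $d=d(o,y)$,
\begin{gather}
-C_s(1+d)\le\ell(s,y)\le C_s,\qquad\ell(s,y)\le C-c\sqrt{|s|}\,d\quad\text{if }s\le-1,\label{ell}\\
st+\log p_t(o,y)\le\ell(s,y)+C_s\qquad(t\ge1).\label{cher}
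\end{gather}

\subsection{A lower bound on one factor}
Let $N=N_n\to\infty$ and let $y_n\in Y$ satisfy $d(o,y_n)\le N$. By \eqref{ell} and convexity we can pass to a subsequence along which $d(o,y_n)/N$ converges and
\begin{equation}\label{Lam}
\Lambda(s)=\lim_{n\to\infty}\ell(s,y_n)/N
\end{equation}
exists for all $s<\lambda_0$. The function $\Lambda$ is convex, non-decreasing and non-positive. We define $\Lambda(\lambda_0)$ by continuity and put $\Lambda=+\infty$ to the right of $\lambda_0$.

\begin{lemma}\label{lower}
If $\theta>0$ is a subgradient of $\Lambda$ at $s\le\lambda_0$, then
\[
\liminf_{n\to\infty}N^{-1}\log p_{\theta N}(o,y_n)\ge\Lambda(s)-s\theta .
\]
\end{lemma}

\begin{proof}
If $d(o,y_n)=o(N)$, then $\Lambda=0$ on $(-\infty,\lambda_0]$. This forces $s=\lambda_0$, and the claim follows from \eqref{LY} and \eqref{two}. So assume that $d(o,y_n)\asymp N$.

Suppose first that $s<\lambda_0$. Take $\eta>0$ small and put $\sigma_\pm=s\pm\eta$. Let $L$ be large, and cut a geodesic $[o,y_n]$ at points $m_0=o,\dots,m_J=y_n$ into segments of lengths in $[L,2L]$. By \eqref{gauss} and \eqref{two} there is $M$, independent of $L$, such that the times in $[1,ML]$ contribute at least half of $G_{\sigma_\pm}(m_{j-1},m_j)$. Hence there are $t_j^\pm\in[1,ML]$ with
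\[
e^{\sigma_\pm t_j^\pm}p_{t_j^\pm}(m_{j-1},m_j)\ge G_{\sigma_\pm}(m_{j-1},m_j)/(2ML).
\]
We also have
\[
e^{\ell(\sigma_\pm,y_n)}\le G_{\sigma_\pm}(o,y_n)\le(CL^{\dim Y})^J\prod_jG_{\sigma_\pm}(m_{j-1},m_j).
\]
This follows from (A) in the hyperbolic case, and from $G_\sigma\asymp d^{(1-\dim Y)/2}e^{-\sqrt{-\sigma}\,d}$ for $d\ge1$ in the Euclidean case. Finally, integrating over the unit balls around the $m_j$ and using \eqref{LY}, we get for any $t_j\ge1$
\begin{equation}\label{concat}
p_T(o,y_n)\ge c^J\prod_jp_{t_j}(m_{j-1},m_j),\qquad T=\sum_j(t_j+2).
\end{equation}

Let $T_q$ be the value of $T$ when $t_j=t_j^+$ for $j\le q$ and $t_j=t_j^-$ for $j>q$. Write $P(T)=\log p_T(o,y_n)$. Since $J\le N/L$ and $G_{\sigma_+}\ge G_{\sigma_-}$, we can fix $L$ so large that
\begin{align}
\sigma_-T_0+P(T_0)&\ge\ell(\sigma_-,y_n)-\eta^2N,\label{b1}\\
\sigma_+T_J+P(T_J)&\ge\ell(\sigma_+,y_n)-\eta^2N,\label{b2}\\
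\sigma_+T_q+P(T_q)&\ge\ell(\sigma_-,y_n)-\eta^2N\qquad(0\le q\le J).\label{b3}
\end{align}
Compare \eqref{b1} with \eqref{cher} at the parameter $s-\eta/2$. As $\Lambda(s-\eta/2)-\Lambda(\sigma_-)\le\theta\eta/2$, we obtain $T_0\le(\theta+3\eta)N$ for large $n$. In the same way, \eqref{b2} and \eqref{cher} at the parameter $s$ give $T_J\ge(\theta-3\eta)N$. Since $|T_{q+1}-T_q|\le ML$, some $T_q$ is within $3\eta N$ of $\theta N$. Then \eqref{b3} and \eqref{sc} yield
\begin{equation}\label{b4}
P(\theta N)\ge N\bigl(\Lambda(s-\eta)-s\theta-C\eta-o(1)\bigr),
\end{equation}
with $C$ independent of $\eta$.

If $s=\lambda_0$ we use only $\sigma_-$, and we still have \eqref{b1} and $T_0\le(\theta+3\eta)N$. Add to \eqref{concat} a first block from $o$ to $o$, whose duration $v$ brings the total time to $(\theta+4\eta)N$. By \eqref{two}, $p_v(o,o)\ge c_\eta e^{-(\lambda_0+\eta)v}$, and \eqref{b4} follows again. In both cases we conclude by letting $\eta\to0$.
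\end{proof}

\subsection{The product}\label{prod}
Let $y_n\in X$ with $N=|y_n|\to\infty$. Pass to a subsequence along which the limits $\Lambda_i$ of \eqref{Lam} exist for all factors. Put
\[
\Lambda^*=\min_{s\in S_\lambda}\sum_i\Lambda_i(s_i).
\]

Suppose that $\lambda<\lambda_*$, and let $s$ be a minimizer. The simplex $S_\lambda$ contains points with all $s_i<\lambda_i$, so the Kuhn--Tucker theorem \cite[Section 28]{Ro} gives a number $\theta$ which is a subgradient of every $\Lambda_i$ at $s_i$. For some $i$, the distance $d(o^i,y_n^i)$ is of order $N$. By \eqref{ell}, this $\Lambda_i$ tends to $-\infty$ at $-\infty$, which forces $\theta>0$. Integrating over $t\in[\theta N,\theta N+1]$ and using Lemma~\ref{lower}, we get
\begin{equation}\label{Glow}
\log\bG_\lambda(o,y_n)\ge N\Lambda^*-o(N).
\end{equation}
This also holds for $\lambda=\lambda_*$, because $\bG_\lambda$ increases with $\lambda$ and the $\Lambda_i$ are continuous at $\lambda_i$ from the left.

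Let again $\lambda<\lambda_*$. For $s\in S_\lambda$ with all $s_i<\lambda_i$, inequality \eqref{cher} bounds the contribution of the times in $[1,N^2]$ to $\bG_\lambda(o,y_n)$ by $CN^2\exp\sum\ell_i(s_i,y_n^i)$. The other times contribute $O(e^{-cN^2})$. Such $s$ are dense in $S_\lambda$, so \eqref{Glow} is an equality.

The same density gives $\limsup N^{-1}\sum\ell_i(s_i(y_n),y_n^i)\le\Lambda^*$. If $s(y_n)\to s'$ along a subsequence, monotonicity shows that the lower limit along it is at least $\sum\Lambda_i(s_i'-\eta)$ for every $\eta>0$, hence at least $\sum\Lambda_i(s'_i)$. Thus the minimum in Proposition~\ref{rate} equals $N\Lambda^*+o(N)$, and
\begin{equation}\label{min}
\text{every limit point of $s(y_n)$ minimizes $\textstyle\sum\Lambda_i(s_i)$ on $S_\lambda$.}
\end{equation}
Since the sequence $y_n$ was arbitrary, the proposition follows. Note that \eqref{min} is trivially true for $\lambda=\lambda_*$. \qed

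\section{A ratio limit theorem}\label{sratio}

In this section $Y$ is one factor, $s\le\lambda_0$, and $f_t=e^{st}p_t$. We put $f_t=0$ for $t\le0$.

\begin{defi}
A sequence $(y_n,t_n)$ in $Y\times(0,\infty)$ is $s$-adapted if $t_n\to\infty$, $d(o,y_n)=O(t_n)$, and the functions $F_n(t)=\log f_t(o,y_n)$ satisfy
\[
\sup_{1\le t\le2t_n}F_n(t)\le F_n(t_n)+o(t_n).
\]
\end{defi}

By \eqref{sc}, this property is preserved when $t_n$ is changed by a bounded amount.

\begin{prop}\label{ratio}
Let $(y_n,t_n)$ be $s$-adapted, and let $h_n(x)=p_{t_n}(x,y_n)/p_{t_n}(o,y_n)$.
\begin{itemize}
\item[(i)] For every $x$, $\partial_t\log p_t(x,y_n)\to-s$ uniformly for $t-t_n$ bounded. The sequence $h_n$ is relatively compact, and its limit points are positive $s$-harmonic functions. If $s<\lambda_0$, then $y_n\to\infty$.
\item[(ii)] Suppose that $y_n\to\xi\in\ol Y$, and that either $s<\lambda_0$ or $Y$ is Euclidean or cocompact. Then $h_n\to H_s(\cdot,\xi)$ locally uniformly.
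\end{itemize}
\end{prop}

\subsection{Proof of (i)}
Let $t'_n\in[t_n/2,3t_n/2]$ satisfy $F_n(t_n')\ge F_n(t_n)-o(t_n)$. For small $\eta$, \eqref{sc} gives
\[
F_n(t_n)+o(t_n)\ge F_n(t'_n\pm\eta t_n)\ge F_n(t'_n)\pm\eta t_nF_n'(t'_n)-C\eta^2t_n .
\]
Hence $F_n'(t'_n)\to0$. This applies whenever $t'_n-t_n$ is bounded. By \eqref{harn}, the same argument works with $x$ in place of $o$.

The solutions $p_{t_n+\tau}(x,y_n)/p_{t_n}(o,y_n)$ are locally bounded above and below, so they are relatively compact by parabolic regularity. Any limit has the form $e^{-s\tau}h(x)$, and so $h$ is $s$-harmonic. If $s<\lambda_0$, then $F_n(t_n)\le C-(\lambda_0-s)t_n$. Consequently $F_n(1)\to-\infty$ and $y_n\to\infty$. \qed

\medskip
We record one more consequence. For every $\eta>0$ and all large $n$,
\begin{equation}\label{back}
F_n(t)\le F_n(t_n)+\eta(t_n-t),\qquad1\le t\le t_n.
\end{equation}
For $t\le t_n/2$ this follows from the definition. On $[t_n/2,t_n]$ it holds because $|F_n'|\le\eta$ at every point where $F_n\ge F_n(t_n)$.

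\subsection{Paths avoiding a ball}
Let $Y$ be $\delta$-hyperbolic. We treat two cases:
\begin{itemize}
\item[(a)] $s<\lambda_0$. We then put $\gamma=(\lambda_0-s)/2$ and $w(t)=e^{-\gamma t}$.
\item[(b)] $Y$ is cocompact and $s=\lambda_0$. We then put $w(t)=(1+t)^{-3/2}$.
\end{itemize}
In case (b), (L1), \eqref{LY} and cocompactness give $f_t(x,x)\asymp w(t)$ uniformly in $x\in Y$ and $t\ge1$. Hence $f_t(x,y)\le Cw(t)$ whenever $t\ge1$ or $d(x,y)\ge1$, and the convergence in (L1) is locally uniform.

Let $Z$ be the diffusion generated by $\Delta$. A superscript $B$ on a kernel means that $Z$ is killed on hitting $B$.

\begin{lemma}\label{avoid}
In cases (a) and (b), for every $A$ the following holds when $r$ is large enough. Let $m$ be the midpoint of a geodesic $[a,a']$ of length $2r$, and let $B=\ol B(m,r/4)$, $x\in\ol B(a,r/2)$ and $b\in\ol B(a',r/2)$. Then
\[
f^B_t(x,b)\le e^{-Ar}w(t)\qquad\text{for all }t>0.
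\]
\end{lemma}

\begin{proof}[Proof in case (a)]
For $t\ge Mr$, \eqref{two} gives $f_t(x,b)\le Ce^{-\gamma Mr}w(t)$, which suffices if $M$ is large. Let $t\le Mr$. By thinness of the quadrilateral $x,a,a',b$, a geodesic $[x,b]$ passes within $2\delta$ of $m$. By \cite[III.H.1.6]{BH}, a path that goes from $x$ to $\ol B(b,1)$ outside $B$ therefore makes at least $e^{cr}$ successive displacements of length $1$.

By bounded geometry, the time $T$ needed for one displacement satisfies $\sup_z\E_ze^{-T}\le\rho<1$. So the probability of such a path before time $t$ is at most $e^t\rho^{e^{cr}}$. Since $p_u(z,b)$ is bounded for $d(z,b)=1$ and $u>0$, the strong Markov property gives $p_t^B(x,b)\le Ce^{Mr}\rho^{e^{cr}}$. This proves the claim.
\end{proof}

\begin{proof}[Proof in case (b)]
Let the curvature be at most $-\alpha^2$.

\emph{Step 1.} We show that there is $\eps_r=O(\exp(-e^{cr}))$ such that, for $\sigma\in[0,\lambda_0)$,
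\begin{equation}\label{rel}
G^B_\sigma(x',z)\le\eps_rG_\sigma(x',z)\qquad\text{if }x',z\notin B\text{ and }\angle_m(x',z)\ge1.
\end{equation}
Estimates of this kind appear in \cite{GL,Go,LL}. We derive the form we need from (L2).

Let $Q_v$ be the law of the Doob transform of $Z$ by $G_\sigma(\cdot,z)$, started at $v$. It ends at $z$, and $G^B_\sigma(x',z)/G_\sigma(x',z)$ is the $Q_{x'}$-probability of avoiding $B$. Fix a maximal $1$-separated set $\mathcal N\subset Y$, and let $\pi$ be the projection onto $[v,z]$. For $e\in\mathcal N$, the point $\pi(e)$ is within bounded distance of both $[v,e]$ and $[z,e]$. Harnack's inequality and (L2) then give
\[
Q_v\bigl(Z\text{ hits }\ol B(e,1)\bigr)\le C\,\frac{\tilde G_\sigma(v,e)\tilde G_\sigma(e,z)}{\tilde G_\sigma(v,z)}\le C\,\tilde G_{\lambda_0}(\pi(e),e)^2 .
\]
Let $W$ be the sum of $e^{-\alpha d(m,e)}$ over those $e\in\mathcal N$ with $d(m,e)\ge r/4-1$ for which $Z$ hits $\ol B(e,1)$. Place points $z_j$ at unit spacing along $[v,z]$. Sort the points $e$ according to the index $j$ of the point $z_j$ nearest to $\pi(e)$, and according to $l=\lfloor d(z_j,e)\rfloor$. By the sphere bound in (L2), the sum of $\tilde G_{\lambda_0}(\pi(e),e)^2$ over each class is bounded. Up to an additive constant, $d(m,e)$ is at least each of
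\[
r/4,\qquad|l-d(z_j,m)|,\qquad d(z_j,\pi(m)),
\]
the last because $\pi$ is $1$-Lipschitz. So it is at least their mean, up to a constant. Summing over $l$ and $j$ gives $Q_v[W]\le Ce^{-\alpha r/12}$, uniformly in $v$, $z$ and $\sigma$.

The function $\psi=\angle_m(x',\cdot)$ oscillates by at most $Ce^{-\alpha d(m,e)}$ on $\ol B(e,1)$. If $\psi(Z)$ increases by $1/q$ before $Z$ hits $B$, we therefore have $W\ge c/q$. Take $q=\lfloor e^{\alpha r/24}\rfloor$. For large $r$, Markov's inequality bounds the probability of this event by $1/2$, from any starting point. The strong Markov property at the successive levels $\psi=j/q$ gives \eqref{rel} with $\eps_r=2^{1-q}$.

\emph{Step 2.} For large $r$ we have $\angle_m(x,b)\ge2$, since the balls $\ol B(a,r/2)$ and $\ol B(a',r/2)$ are seen from $m$ under small angles. So for every $z\notin B$, \eqref{rel} applies to $(x,z)$ or to $(b,z)$. Put $g(t)=f^B_t(x,b)$. For $T\ge T_0=\max(2,1/\lambda_0)$ and $\sigma=\lambda_0-1/T$, the semigroup property gives
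\begin{align*}
\int_0^\infty te^{-t/T}g(t)\,dt&=\int G^B_\sigma(x,z)G^B_\sigma(z,b)\,dz\le\eps_r\int G_\sigma(x,z)G_\sigma(z,b)\,dz\\
&=\eps_r\int_0^\infty te^{-t/T}f_t(x,b)\,dt\le C\eps_rT^{1/2}.
\end{align*}

\emph{Step 3.} Let $\mathcal L\ge0$ be the operator $-\Delta-\lambda_0$ on $Y\setminus B$ with Dirichlet conditions. Then
\[
g'(t)=-\bigl\langle\mathcal Le^{-t\mathcal L/2}f^B_{t/4}(x,\cdot),\,f^B_{t/4}(b,\cdot)\bigr\rangle .
\]
We have $\|\mathcal Le^{-t\mathcal L/2}\|\le1/t$ and $\|f^B_{t/4}(x,\cdot)\|^2\le f_{t/2}(x,x)$, and likewise for $b$. So there is $C_1$ with $g\le C_1w(T)$ and $|g'|\le C_1w(T)/T$ on $[T,2T]$. Hence $g\ge g(T)/2$ on a subinterval of length $Tg(T)/(2C_1w(T))$. As $g\ge0$, Step 2 gives
\[
cT^2g(T)^2/w(T)\le C\eps_rT^{1/2},
\]
that is, $g(T)\le C\eps_r^{1/2}w(T)$. For $t\le T_0$, \eqref{gauss} gives $g(t)\le Ce^{-cr^2}$, because $d(x,b)\ge r$.
\end{proof}

\subsection{Proof of (ii)}
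In the Euclidean case, (i) gives $|y_n|^2/4t_n^2\to-s$. The claim then follows from $h_n(x)=\exp(x\cdot y_n/2t_n-|x|^2/4t_n)$. If $Y$ is cocompact and $\xi\in Y$, it follows from (L1). There remain the cases (a) and (b) with $\xi\in\partial Y$.

Fix $x$ and $\eps\in(0,1)$, and put $\beta=K_s(x,\xi)$. We shall choose large constants $R$, $U$ and $L$, in this order, and then let $n\to\infty$. Constants $C$ are independent of $\eps$, $R$, $U$, $L$ and $n$.

\emph{Step 1: decomposition.} Write $d(o,y_n)=2^JR'$ with $R'\in[R,2R)$, where $R\ge4+2d(o,x)$. For $0\le j\le J$ put $r_j=2^jR'$. Let $m_j$ be the point at distance $r_j$ from $o$ on a geodesic $[o,y_n]$, and let $B_j=\ol B(m_j,r_j/4)$. Start $Z$ at $y_n$. Put $\tau_J=0$, and let $\tau_j$ be the first time after $\tau_{j+1}$ at which $Z$ hits $B_j$. Define
\[
\nu_j(db,du)=\E_{y_n}\bigl[e^{s\tau_j};\ Z_{\tau_j}\in db,\ \tau_j\in du\bigr],
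\]
and let $\bar\nu_j(du)$ be its time marginal. For $z\in\{o,x\}$, repeated use of the strong Markov property gives
\begin{equation}\label{dec}
f_t(y_n,z)=\int f_{t-u}(b,z)\,\nu_0(db,du)+\sum_{j=0}^{J-1}\int f^{B_j}_{t-u}(b,z)\,\nu_{j+1}(db,du).
\end{equation}
Stopping the same expansion at the index $j$ gives
\begin{equation}\label{sub}
f_t(y_n,o)\ge\int f_{t-u}(b,o)\,\nu_j(db,du),\qquad0\le j\le J.
\end{equation}

\emph{Step 2: the sum in \eqref{dec} is small.} Let $t\in[t_n,t_n+L]$, with $n$ large. For $b\in B_j$ and $0\le v\le1$, \eqref{two} gives $f_{v+2r_j}(b,o)\ge e^{-Cr_j}$. Apply \eqref{sub} at the time $t-l+2r_j$, and then use \eqref{back} or \eqref{sc}. For any fixed $\eta>0$ we get
\begin{equation}\label{mass}
\bar\nu_j([t-l-1,t-l])\le e^{Cr_j+\eta l}f_t(y_n,o),\qquad0\le l\le t.
\end{equation}
We claim that
\begin{equation}\label{conv}
\int_{u<t}w(t-u)\,\bar\nu_j(du)\le e^{Cr_j}f_t(y_n,o).
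\end{equation}
In case (a), take $\eta=\gamma/2$ in \eqref{mass} and sum over the integers $l$. In case (b), for $b\in B_j$ and all $v\ge0$, \eqref{LY} gives
\[
f_{v+2r_j}(b,o)\ge e^{-Cr_j}f_{v+r_j}(o,o)\ge e^{-C'r_j}w(v).
\]
So \eqref{sub} bounds the left side of \eqref{conv} by $e^{C'r_j}f_{t+2r_j}(y_n,o)$, and \eqref{sc} proves the claim.

Now apply Lemma~\ref{avoid} with $[a,a']=[o,m_{j+1}]$. The $j$-th term of the sum in \eqref{dec} is at most $e^{-Ar_j+2Cr_j}f_t(y_n,o)$. Take $A=2C+1$. If $R$ is large, the whole sum is at most $\eps f_t(y_n,o)$.

\emph{Step 3: choice of $R$ and $U$.} For $b\in B_0$, the Gromov product $(b|y_n)_o$ is at least $3R/4$. So if $R$ is large, $B_0$ lies in a prescribed neighborhood of $\xi$ for all large $n$. By (A), (L2) and Lemma~\ref{phi}, we can therefore fix $R$ so that, for $b\in B_0$, the ratio $G_s(b,x)/G_s(b,o)$ is within $\eps$ of $\beta$, and in case (b) so is $\Phi(b,x)/\Phi(b,o)$.

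Put $\chi_v(b)=f_v(b,x)-\beta f_v(b,o)$. The balls $B_0$ stay in a compact set that contains neither $o$ nor $x$. So for $U$ large,
\begin{equation}\label{short}
\Bigl|\int_0^U\chi_v(b)\,dv\Bigr|\le2\eps\int_0^Uf_v(b,o)\,dv,\qquad b\in B_0.
\end{equation}
Increasing $U$ if necessary, we also have
\begin{equation}\label{long}
\int_{t-u>U}|\chi_{t-u}(b)|\,\nu_0(db,du)\le2\eps f_t(y_n,o).
\end{equation}
In case (a) this follows from \eqref{mass} and the bound $|\chi_v|\le Ce^{-2\gamma v}$ for $v\ge1$. In case (b), (L1) gives $|\chi_v(b)|\le2\eps f_v(b,o)$ for $v>U$, and we use \eqref{sub}.

\emph{Step 4: averaging in time.} By \eqref{dec}, Step 2 and \eqref{long}, for $t\in[t_n,t_n+L]$,
\[
\Bigl|f_t(y_n,x)-\beta f_t(y_n,o)-\int_{0<t-u\le U}\chi_{t-u}(b)\,\nu_0(db,du)\Bigr|\le C\eps f_t(y_n,o).
\]
Take $L>U$ and integrate over $t\in[t_n,t_n+L]$. Consider the integral with respect to $\nu_0$. By \eqref{short} and \eqref{sub}, the times $u\in[t_n,t_n+L-U]$ contribute at most $2\eps\int_{t_n}^{t_n+L}f_t(y_n,o)\,dt$ in absolute value. The other relevant times $u$ fill two intervals of length $U$, ending at $t_n$ and at $t_n+L$. By \eqref{mass} they contribute at most $C_{R,U}\bigl(f_{t_n}(y_n,o)+f_{t_n+L}(y_n,o)\bigr)$.

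By (i), $f_t(y_n,z)/f_{t_n}(y_n,z)\to1$ uniformly on $[t_n,t_n+L]$, for $z\in\{o,x\}$. Dividing by $Lf_{t_n}(y_n,o)$, we obtain
\[
\limsup_{n\to\infty}|h_n(x)-\beta|\le C\eps+2C_{R,U}/L .
\]
Let $L\to\infty$ and then $\eps\to0$. The convergence is locally uniform by (i). \qed

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}\label{sproof}

Let $y_n\in X$ with $N=|y_n|\to\infty$. Passing to a subsequence, we use the notation of Section~\ref{prod}. By \eqref{Glow} there are $\eps_n\to0$, with $\eps_n\ge N^{-1/2}$, such that $\bG_\lambda(o,y_n)\ge e^{N(\Lambda^*-\eps_n)}$.

We first locate the times that contribute to the Green function. Fix $c>0$ small and put
\[
\mathcal T_n=\bigl\{t\in[cN,N^2]:\ e^{\lambda t}\bp_t(o,y_n)\ge e^{N(\Lambda^*-2\eps_n)}\bigr\}.
\]
If $\lambda=\lambda_*$, add the interval $(N^2,\infty)$ to $\mathcal T_n$. For fixed $x$, the times outside $\mathcal T_n$ contribute $o(\bG_\lambda(o,y_n))$ to $\bG_\lambda(x,y_n)$. For $t\le cN$ this follows from \eqref{gauss}. For $cN\le t\le N^2$ it follows from \eqref{harn} and the definition of $\mathcal T_n$. For $t>N^2$ and $\lambda<\lambda_*$ it follows from \eqref{two}. Therefore
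\begin{equation}\label{avg}
\bK_\lambda(x,y_n)=\int_{\mathcal T_n}\prod_{i=1}^k\frac{p^i_t(x^i,y_n^i)}{p^i_t(o^i,y_n^i)}\;\omega_n(dt)+o(1),
\end{equation}
where $\omega_n$ is the probability measure on $\mathcal T_n$ with density proportional to $e^{\lambda t}\bp_t(o,y_n)$.

Let $s$ be any minimizer of $\sum\Lambda_i(s_i)$ on $S_\lambda$, and let $t_n\in\mathcal T_n$ be arbitrary. We claim that $(y_n^i,t_n)$ is $s_i$-adapted for every $i$. Applying \eqref{cher} at $s_i-\eta$, with $\eta>0$ arbitrary, we find
\begin{equation}\label{up}
s_it+\log p^i_t(o^i,y^i_n)\le N\Lambda_i(s_i)+o(t_n)\quad\text{uniformly for }1\le t\le2t_n.
\end{equation}
If $t_n\le N^2$, the sum over $i$ of the left sides at $t=t_n$ is at least $N\Lambda^*-2\eps_nN$. So each inequality \eqref{up} is an equality at $t=t_n$, up to $o(t_n)$, and the claim holds. If $t_n>N^2$, then $s_i=\lambda_i$ and $N=o(t_n)$. By \eqref{LY} and \eqref{two}, the left side of \eqref{up} is then bounded above, and it is at least $-o(t_n)$ at $t=t_n$. The claim holds in this case too.

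By Proposition~\ref{ratio}(i), $s_i$ is the limit of $-\partial_t\log p^i_t(o^i,y_n^i)$ at $t=t_n$. Since $\mathcal T_n$ does not depend on $s$, the minimizer is unique. By \eqref{min}, it is the limit of $s(y_n)$. Proposition~\ref{ratio}(i) also shows that $y_n^i\to\infty$ when $s_i<\lambda_i$. Hence every limit point of $(y,s(y))$ belongs to $\Omega_\lambda$.

Suppose now that $y_n\to\xi$. As the times $t_n\in\mathcal T_n$ were arbitrary, Proposition~\ref{ratio} applies uniformly on $\mathcal T_n$. For $i\in I$, the $i$-th ratio in \eqref{avg} tends to $H^i_{s_i}(x^i,\xi^i)$. For $i\notin I$, it approaches the compact set of positive $\lambda_i$-harmonic functions equal to $1$ at $o^i$. This proves assertions (ii) and (iii) of Theorem~\ref{th1}.

It remains to show that every $(\xi,s)\in\Omega_\lambda$ is a limit point. This is clear if $\lambda=\lambda_*$. Otherwise $s_i<\lambda_i$ for at least one $i$. For each such $i$, convexity and \eqref{ell} give
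\[
c\,d(o^i,y)-C\le\partial_s\ell_i(s_i,y)\le C\bigl(1+d(o^i,y)\bigr).
\]
By continuity, for large $n$ we can choose $y_n^i$ on a ray towards $\xi^i$ with $\partial_s\ell_i(s_i,y_n^i)=n$. For the other indices choose $y_n^i\to\xi^i$ with $d(o^i,y_n^i)=o(n)$. Then $N\asymp n$.

Consider any subsequence along which the $\Lambda_i$ exist and $n/N$ tends to some $\theta>0$. If $s_i<\lambda_i$, then $\theta$ is a subgradient of $\Lambda_i$ at $s_i$ by construction. If $s_i=\lambda_i$, the same is true because $\Lambda_i$ vanishes on $(-\infty,\lambda_i]$. So $s$ minimizes $\sum\Lambda_i$ on $S_\lambda$, and uniqueness gives $s(y_n)\to s$. This completes the proof of Theorem~\ref{th1}. \qed

\medskip
Under the hypotheses of Theorem~\ref{th2}, formula \eqref{limit} holds at every point of $\Omega_\lambda$. This set is compact by Theorem~\ref{th1}(i), and every sequence $y_n\to\infty$ has a subsequence along which $(y_n,s(y_n))$ converges. This gives surjectivity and the convergence criterion. Continuity follows by a diagonal argument, since each point of $\Omega_\lambda$ is a limit of points $(y,s(y))$.

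Finally, restricting the product \eqref{limit} to the slices through $o$ recovers each factor $H^i_{s_i}(\cdot,\xi^i)$, and hence its eigenvalue $s_i$. Distinct points of $\partial X_i$ give distinct functions, except on a Euclidean factor with $s_i=0$. On a cocompact factor, $\Phi(\cdot,y)$ is bounded, whereas by (L2) the function $K_{\lambda_0}(m,\xi)\asymp1/\tilde G_{\lambda_0}(o,m)$ is unbounded along the ray $[o,\xi)$. So an interior point and a boundary point never give the same function. The identifications are therefore exactly those listed in Theorem~\ref{th2}. \qed

\end{document}
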